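\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cS}{\mathcal{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title[Symmetric matrices and spectrahedra over $\Q$]{Characteristic polynomials of symmetric matrices and spectrahedra over the rationals}
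\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a monic polynomial $f\in\Q[t][X]$ has only real roots for every real value of $t$ if and only if $f^4$ is the characteristic polynomial of a symmetric matrix with entries in $\Q[t]$. The exponent $4$ is optimal. It follows that the hyperbolicity cone of a rational ternary form of degree $n$, smooth or not, is defined by a rational linear matrix inequality of size $4n$. We also prove that rationality is lost in higher dimension: there is a rational hyperbolic form in $13$ variables whose cone is defined by a real linear matrix inequality, but by no rational one of any size.
\end{abstract}

\maketitle

{\it Keywords: }Symmetric matrices, Characteristic polynomial, Hyperbolic polynomials, Spectrahedra, Quaternion algebras, Transfer

{\it 2020 MSC Codes: }11C20, 11E39, 14G20, 14P10, 15A22, 90C22

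\tableofcontents

{\bf Notation. }We fix some conventions.

\begin{itemize}
\item The transpose of a matrix $A$ is $A^\top$. For a real symmetric matrix, $A\succeq 0$ means positive semidefinite and $A\succ 0$ means positive definite.

\item Let $k$ be a number field and let $v$ be a real place of $k$. A monic polynomial $f\in k[t][X]$ is {\it real rooted at $v$} if $f(\tau,X)$ splits over $k_v=\R$ for all $\tau\in k_v$.

\item A {\it pencil} over a subfield $k$ of $\R$ is a symmetric matrix $L$ whose entries are linear forms on $\R^N$ with coefficients in $k$. It {\it defines} the spectrahedral cone $\cS(L)=\{a\in\R^N\mid L(a)\succeq 0\}$.

\item A real form $h$ in $N$ variables is {\it hyperbolic} with respect to $e\in\R^N$ if $h(e)\neq 0$ and $h(Xe-a)$ has only real roots for all $a\in\R^N$. The {\it hyperbolicity cone} $\Lambda(h,e)$ is the set of those $a$ for which all these roots are nonnegative. If $L(e)\succ 0$ and $\det L$ is a constant multiple of a positive power of $h$, then $\Lambda(h,e)=\cS(L)$.
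\end{itemize}

\section{Introduction}

Real symmetric matrices have real eigenvalues, and it is an old question how far this accounts for all the real rooted polynomials over a given ring. Krakowski (\cite{Kra}) proved that, over a field of characteristic different from two, every monic polynomial which splits over all real closures has a power which is the characteristic polynomial of a symmetric matrix. Bender (\cite{Ben2}) showed that over a number field the first power is enough as soon as there is a factor of odd degree. Over a Dedekind domain, Bass, Estes and Guralnick (\cite{BEG}) proved that a real rooted polynomial divides the characteristic polynomial of a symmetric matrix. Kummer (\cite{Kum}) bounded the size of such a matrix when the roots stay simple at all real points. Over $\R[t]$ neither a power nor an extra factor is needed, by a theorem of Hanselka (\cite{Han}). This contains the theorem of Helton and Vinnikov (\cite{HV}): the hyperbolicity cone of a real ternary form of degree $n$ is defined by a real pencil of size $n$.

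If the form has rational coefficients, one would like the pencil to have rational coefficients too, for instance in order to do exact semidefinite programming. Kummer, Naldi and Plaumann (\cite{KNP}) exhibited a rational cubic whose cone has no rational pencil of size $3$. They also proved that a rational pencil exists when the plane curve is smooth, by a construction whose size is quadratic in $n$. Three questions remain. Does a rational pencil exist for singular curves? Can its size be linear in $n$? What happens with more than three variables?

In the last question one has to assume that a real pencil exists, since the generalized Lax conjecture has recently been disproved (\cite{OAI}). It is then the analogue for linear matrix inequalities of Sturmfels' question on rational sums of squares, which Scheiderer answered in the negative (\cite{Sch}). The added difficulty is that a pencil defining a given cone may have any size, and its determinant may have extra factors.

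We answer the three questions. The first two are settled by the following theorem. If $D$ is a quaternion algebra over $k$ and $A\in\M_n(D[t])$, we write $\chi_A$ for the characteristic polynomial of $A$ acting on the $k[t]$-module $D[t]^n$, which is free of rank $4n$.

\begin{thm}
Let $k$ be a number field, let $D$ be a quaternion algebra over $k$ which is ramified at some real place, and let $f\in k[t][X]$ be monic of degree $n\geq 1$. There is a Hermitian matrix $A\in\M_n(D[t])$ with $\chi_A=f^4$ if and only if $f$ is real rooted at every real place where $D$ is ramified.
\end{thm}

\begin{coro}
Let $k$ be a number field with at least one real place. A monic polynomial $f\in k[t][X]$ of degree $n\geq 1$ is real rooted at all real places if and only if $f^4$ is the characteristic polynomial of a symmetric matrix of $\M_{4n}(k[t])$.

For $k=\Q$, this is false with any smaller positive exponent in place of $4$.
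\end{coro}

\begin{thm}
Let $k\subset\R$ be a number field, and let $h\in k[x_0,x_1,x_2]$ be a form of degree $n\geq 1$ which is hyperbolic with respect to $e\in k^3$. There is a pencil $L$ of size $4n$ over $k$ such that $L(e)\succ 0$ and $\det L$ is a constant multiple of $h^4$. In particular, $\Lambda(h,e)=\cS(L)$.

If $k=\Q$, one may take $L(e)=I_{4n}$.
\end{thm}

\begin{thm}
There is a real pencil $P$ of size $36$ in $13$ variables and a point $e\in\Q^{13}$ with $P(e)=I_{36}$ such that:
\begin{enumerate}
\item the hyperbolic form $h=\det P$ has rational coefficients;
\item the cone $\Lambda(h,e)=\cS(P)$ is not defined by any pencil over $\Q$.
\end{enumerate}
\end{thm}

For the positive results we use Bender's method of scaled trace forms (\cite{Ben1}). As in \cite{Han}, it is applied on the normalization of the curve and combined with Harder's theorem. Hanselka obtains his scaling factor from the divisibility of the Jacobian over the complex numbers, which has no counterpart over $\Q$. We replace it by quaternionic lattices and by a parity property of the canonical class of a $p$-adic curve (Proposition \ref{canonical}).

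For the negative result, the quartic norm form and the Galois argument of Lemma \ref{nobil} are Scheiderer's (\cite{Sch}). The idea of encoding a biquadratic form in a cone, and of extracting from a hypothetical pencil bilinear forms dominated by it, is adapted from \cite{OAI}. We prove everything we need from these two sources.

\section{Transfers and Hermitian matrices}\label{sectrans}

In this section and the next, $k$ is a number field and $D$ is a quaternion algebra over $k$. We denote by $\Sigma$ the set of real places where $D$ is ramified, and we assume that $\Sigma\neq\emptyset$. The canonical involution of $D$ is $x\mapsto\bar x$. We put
$$\langle x,y\rangle=\tfrac12\Trd(\bar xy),$$
so that $\langle x,x\rangle=\Nrd(x)$. The same notation is used in $D_R=D\otimes_kR$, for any commutative $k$-algebra $R$.

The {\it standard form} on $D[t]^n$ is $(x,y)\mapsto\sum_i\langle x_i,y_i\rangle$. The endomorphisms of the right $D[t]$-module $D[t]^n$ are the matrices $A\in\M_n(D[t])$, and the adjoint of $A$ for the standard form is $\bar A^\top$. Thus the self-adjoint ones are the Hermitian matrices.

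We will use three classical results.

\begin{itemize}
\item (Harder; \cite[Chapter 6, Theorem 3.3]{Scha}.) A unimodular symmetric bilinear form on a free $k[t]$-module of finite rank has a Gram matrix with entries in $k$.

\item (Hasse--Schilling; \cite[Chapter 14]{Voi}.) An element of $k^\times$ which is positive at all places of $\Sigma$ is a reduced norm from $D$.

\item (Albert--Brauer--Hasse--Noether; \cite[Chapter 14]{Voi}.) A finite extension of $k$ splits $D$ if all its local degrees above the ramified places of $D$ are even. Moreover, every finite set of non-complex places of even cardinality is the ramification set of a quaternion algebra.
\end{itemize}

The first two give a criterion for recognizing the standard form.

\begin{lem}\label{standard}
Let $M$ be a right $D[t]$-module which is free of rank $4n$ over $k[t]$. Let $b$ be a unimodular symmetric $k[t]$-bilinear form on $M$ such that $b(xa,y)=b(x,y\bar a)$ for all $x,y\in M$ and $a\in D$. Assume that, for some $\tau\in k$, the form induced on $M/(t-\tau)M$ is positive definite at all places of $\Sigma$. Then there is an isomorphism of $D[t]$-modules $M\simeq D[t]^n$ carrying $b$ to the standard form.
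\end{lem}

\begin{proof}
By Harder's theorem, $M=M_0\otimes_kk[t]$ for a $k$-subspace $M_0$ on which $b$ takes values in $k$. The space $M_0$ is isometric to $M/(t-\tau)M$. Hence it is positive definite at all places of $\Sigma$, and it is anisotropic because $\Sigma\neq\emptyset$. If $x=x_0+\cdots+x_dt^d$ with $x_i\in M_0$ and $x_d\neq 0$, then $b(x,x)$ has degree $2d$. Therefore
$$M_0=\{x\in M\mid b(x,x)\in k\}.$$
Since $b(xa,xa)=\Nrd(a)b(x,x)$ for $a\in D$, it follows that $M_0$ is a right vector space over the division algebra $D$, of dimension $n$.

Let $x\in M_0$ be nonzero. By the Hasse--Schilling theorem, $b(x,x)=\Nrd(c)$ for some $c\in D^\times$, and $e_1=xc^{-1}$ satisfies $b(e_1,e_1)=1$. The map $a\mapsto e_1a$ is then an isometry from $(D,\langle\ ,\ \rangle)$ onto $e_1D$. The orthogonal complement of $e_1D$ in $M_0$ is stable under $D$. By induction, $M_0$ is the orthogonal sum of $n$ such subspaces $e_iD$, and $(e_1,\ldots,e_n)$ is the required basis of $M$.
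\end{proof}

Let now $f\in k[t][X]$ be monic, irreducible of degree $n$, and real rooted at all places of $\Sigma$. Let $E=k(t)[X]/(f)$, let $\theta\in E$ be the class of $X$, let $B$ be the integral closure of $k[t]$ in $E$, and let $\fd$ be the different of $B$ over $k[t]$. We say that $\beta\in E^\times$ is {\it admissible} if:

\begin{enumerate}
\item[(A1)] $\fa=\beta\fd$ is an integral ideal of $B$, and $B/\fp$ splits $D$ for every prime $\fp$ dividing $\fa$;
\item[(A2)] for every $v\in\Sigma$, the function $\beta$ is defined and positive at all real points of $\mathrm{Spec}(B\otimes_kk_v)$.
\end{enumerate}

\begin{lem}\label{transfer}
If there is an admissible $\beta\in E^\times$, then there is a Hermitian matrix $A\in\M_n(D[t])$ with $\chi_A=f^4$.
\end{lem}

\begin{proof}
On $D_E$, consider the transfer
$$b(x,y)=\Tr_{E/k(t)}(\beta\langle x,y\rangle).$$
It is symmetric and non-degenerate, and $b(xa,y)=b(x,y\bar a)$ for $a\in D$. We first construct a lattice on which it is unimodular.

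Let $\fp$ be a prime dividing $\fa$, with exponent $j$, and let $\pi$ be a uniformizer at $\fp$. The completion $\widehat B_\fp$ is isomorphic to $(B/\fp)[[\pi]]$ as a $k$-algebra. By (A1), we have $D_{\widehat B_\fp}\simeq\M_2(\widehat B_\fp)$, so this ring contains an element $\gamma_\fp$ of reduced norm $\pi^j$. Let $M$ be the $B$-lattice in $D_E$ whose completion is $\gamma_\fp^{-1}D_{\widehat B_\fp}$ at the primes dividing $\fa$, and $D_{\widehat B_\fp}$ at the other primes. It is stable under right multiplication by $D$, and it is free of rank $4n$ over $k[t]$.

The form $\langle\ ,\ \rangle$ is unimodular on $D_B$, and $\langle\gamma_\fp^{-1}x,\gamma_\fp^{-1}y\rangle=\pi^{-j}\langle x,y\rangle$. Checking at each prime, we get
$$M=\{x\in D_E\mid\langle x,M\rangle\subset\fa^{-1}\}.$$
For $x\in D_E$, the set $\langle x,M\rangle$ is a $B$-module. By definition of the different,
$$b(x,M)\subset k[t]\iff\beta\langle x,M\rangle\subset\fd^{-1}\iff x\in M.$$
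Thus $b$ is unimodular on $M$.

Choose $\tau\in k$ such that $f(\tau,X)$ is separable and $t-\tau$ is coprime to $\fa$. Then $B_\tau=B/(t-\tau)B$ is equal to $k[X]/(f(\tau,X))$, and $\beta$ is a unit at the primes above $t-\tau$. Moreover $M/(t-\tau)M=D_{B_\tau}$, with the form $\Tr_{B_\tau/k}(\beta\langle x,y\rangle)$. Let $v\in\Sigma$. Since $f$ is real rooted at $v$, we have $B_\tau\otimes_kk_v\simeq\R^n$. By (A2), our form becomes over $k_v$ a sum of $n$ positive multiples of the norm form of $D_{k_v}$, so it is positive definite.

Lemma \ref{standard} now identifies $(M,b)$ with $D[t]^n$ and its standard form. Multiplication by $\theta\in B$ preserves $M$, is $D[t]$-linear and is self-adjoint for $b$. It is therefore given by a Hermitian matrix $A$. As $M\otimes_{k[t]}k(t)=D_E$ has dimension $4$ over $E$, we have $\chi_A=f^4$.
\end{proof}

We end this section by showing that four copies of $E$ may be needed.

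\begin{prop}\label{sharp}
If $(X^2-t^2-7)^r$ is the characteristic polynomial of a symmetric matrix $A\in\M_{2r}(\Q[t])$, then $4$ divides $r$.
\end{prop}

\begin{proof}
For real $\tau$ the matrix $A(\tau)$ is diagonalizable, so $A(\tau)^2=(\tau^2+7)I$. Hence $A^2=(t^2+7)I$, and differentiation gives $AA'+A'A=2tI$. Now take $\tau\in\Q_2$ with $\tau^2=-7$, and put $N=A(\tau)$. The first identity gives $N^2=0$, and the second gives $\ker N\subset\mathrm{im}\,N$. Thus $\mathrm{im}\,N$ has dimension $r$. It is totally isotropic for the form $x^\top y$, since $N^\top N=0$. So the sum of $2r$ squares is hyperbolic over $\Q_2$. The one-dimensional form $x^2$ has order $8$ in the Witt group of $\Q_2$, whence $8\mid 2r$.
\end{proof}

\section{Construction of an admissible scaling factor}

We keep the notation of Section \ref{sectrans}. Let $C$ be the smooth projective curve over $k$ with function field $E$. It need not be geometrically connected. Let $\omega$ be its sheaf of differentials, let $H$ be the divisor of poles of $t$, and put $C_v=C\times_kk_v$. On $\mathrm{Spec}(B)=C\setminus H$, the divisor of $dt$ is $\fd$. So $\beta\fd$ is the divisor of $\beta\,dt$ there, and we have to find a differential with prescribed signs whose zeros split $D$. We do this place by place, starting with the real places.

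\begin{lem}\label{real}
Let $v\in\Sigma$ and $m\geq 1$. Then $\eta_0=(1+t^2)^{m-1}dt$ is a global section of $\omega(2mH)$ which does not vanish at any real point of $C_v$.
\end{lem}

\begin{proof}
We first recall why $t:C_v\to\PP^1$ is unramified at real points (see also \cite{BEG,Han}). For all but finitely many $\tau\in\R$, the fibre above $\tau$ is given by the roots of $f(\tau,X)$, so all its points are real. Let $x$ be a real point with ramification index $d$, and let $s$ be the local parameter $t-t(x)$, or $1/t$ if $t(x)=\infty$. In a suitable real analytic coordinate $z$ at $x$, we have $s=\pm z^d$. For small real $s\neq0$ of either sign, the $d$ complex solutions $z$ must all be real. This forces $d=1$.

On $C\setminus H$, the differential $\eta_0$ is regular, and by the above it has no real zero. At a point of $H$ with ramification index $d$, it has a pole of order $2(m-1)d+d+1\leq 2md$, with equality when $d=1$. The lemma follows.
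\end{proof}

We turn to the finite places. Let $F$ be a finite extension of $\Q_p$, and let $Y$ be a smooth projective geometrically connected curve over $F$, with canonical class $K_Y$. Let $F'=F(\sqrt u)$ be the unramified quadratic extension of $F$, let $Y'=Y\times_FF'$, and let $\rho:Y'\to Y$ be the projection.

We need Lichtenbaum's duality theorem (\cite{Lic}). For $\alpha\in\Br(Y)$ and a closed point $x$, put $[\alpha,x]=\mathrm{inv}_{F(x)}(\alpha(x))$. This extends to a pairing
$$\Br(Y)\times\Pic(Y)\longrightarrow\Q/\Z,$$
which identifies $\Br(Y)$ with the group of continuous homomorphisms $\Pic(Y)\to\Q/\Z$. Here $\Pic^0(Y)$ is open in $\Pic(Y)$ and is a compact $p$-adic Lie group. In particular $2\,\Pic(Y)$ is open, and every homomorphism of order two is continuous.

\begin{prop}\label{canonical}
The class $K_Y$ lies in $\rho_*\Pic(Y')$.
\end{prop}

\begin{proof}
The group $\rho_*\Pic(Y')$ contains $2\,\Pic(Y)$. So it suffices to show that every homomorphism $\chi:\Pic(Y)\to\frac12\Z/\Z$ which vanishes on $\rho_*\Pic(Y')$ vanishes at $K_Y$.

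Write $\chi=[\alpha,\cdot\,]$ with $\alpha\in\Br(Y)$. For every divisor $Z$ on $Y'$ we have $[\rho^*\alpha,Z]=[\alpha,\rho_*Z]=0$. By duality on $Y'$, we get $\rho^*\alpha=0$. Hence the image of $\alpha$ in $\Br(F(Y))$ is the class of a quaternion algebra $(u,g)$, with $g\in F(Y)^\times$.

For a closed point $x$ of $Y$, let $w_x$ be the normalized valuation of the local field $F(x)$, and let $f_x$ be the residue degree of $F(x)/F$. Then $u$ is a square in $F(x)$ exactly when $f_x$ is even. The residue of $(u,g)$ at $x$ is the square class of $u^{\mathrm{ord}_x(g)}$, and it is trivial because $\alpha\in\Br(Y)$. Thus
\begin{equation}\label{evenres}
f_x\,\mathrm{ord}_x(g)\ \text{ is even for every }x.
\end{equation}
If $\mathrm{ord}_x(g)=0$, then $\alpha(x)=(u,g(x))$, and so
\begin{equation}\label{inv}
\chi(x)=\tfrac12f_x\,w_x(g(x))\mod\Z.
\end{equation}

Let $\mathcal Y$ be a regular projective model of $Y$ over the ring of integers of $F$. For its existence and for intersection theory on it, see \cite[Sections 9.1 and 10.1]{Liu}. Intersection numbers are taken relative to the residue field of $F$. They are defined for any two divisors without common horizontal component, and a principal divisor has intersection number zero with every vertical divisor. Let $\bar x$ be the closure of $x$ in $\mathcal Y$. It is the spectrum of a local order in $F(x)$. If $\Delta$ is a divisor not containing $\bar x$, with local equation $\delta$ at the closed point of $\bar x$, then
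\begin{equation}\label{inter}
(\bar x\cdot\Delta)=f_x\,w_x(\delta(x)).
\end{equation}

Write $\dv_{\mathcal Y}(g)=G+V$, with $G$ horizontal and $V$ vertical. By \eqref{evenres} and \eqref{inter}, the number $(G\cdot\Delta)$ is even whenever it is defined. Choose a nonzero rational differential on $Y$ whose divisor is disjoint from that of $g$, and let $\mathcal K$ be its divisor as a section of the relative dualizing sheaf of $\mathcal Y$. The vertical part of $\mathcal K$ has intersection number zero with $G+V$. Hence \eqref{inv} and \eqref{inter} give
$$\chi(K_Y)=\tfrac12\bigl(\mathcal K\cdot(G+V)\bigr)=\tfrac12(\mathcal K\cdot V)\mod\Z.$$

For each vertical prime divisor $\Gamma$, the adjunction formula shows that $(\mathcal K\cdot\Gamma)+(\Gamma\cdot\Gamma)$ is $-2$ times the Euler characteristic of $\mathcal O_\Gamma$, so it is even. The map $W\mapsto(W\cdot W)$ on vertical divisors is additive modulo $2$. Consequently,
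$$(\mathcal K\cdot V)\equiv(V\cdot V)=-(G\cdot V)\equiv 0\pmod 2,$$
and $\chi(K_Y)=0$.
\end{proof}

\begin{lem}\label{finite}
Let $H_0$ be a divisor of positive degree on $Y$. For all large $m$, there is a nonempty open subset of $H^0(Y,\omega_Y(2mH_0))$, for the $p$-adic topology, whose elements are nonzero and vanish only at closed points of even degree over $F$.
\end{lem}

\begin{proof}
By Proposition \ref{canonical}, $K_Y$ is the class of $\rho_*Z_0$ for some divisor $Z_0$ on $Y'$. For large $m$, the divisor $Z_0+m\rho^*H_0$ is very ample. So there is a finite morphism $\varphi:Y'\to\PP^1_{F'}$ whose fibres are linearly equivalent to it. Let $\sigma$ generate $\mathrm{Gal}(F'/F)$. The image of $(\varphi,\varphi^\sigma):Y'\to\PP^1\times\PP^1$ is a curve, whereas the pairs $(\lambda,\sigma\lambda)$ with $\lambda\in F'$ are Zariski dense in $\PP^1\times\PP^1$. Choose such a pair outside the curve. Then $Z=\varphi^*(\lambda)$ is disjoint from $\sigma Z$.

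It follows that every point $x$ of $\rho_*Z$ splits in $Y'$. So $F(x)$ contains $F'$, and $x$ has even degree. The effective divisor $\rho_*Z$ belongs to the class $K_Y+2mH_0$, hence it is the divisor of a section $\eta_1$ of $\omega_Y(2mH_0)$.

Let $d$ be the degree of this sheaf. There are finitely many extensions $F_1/F$ of odd degree at most $d$. Each $Y(F_1)$ is compact and contains no zero of $\eta_1$. Therefore a section close enough to $\eta_1$ is nonzero and has no zero on any of these sets. Its zeros have degree at most $d$, so they all have even degree.
\end{proof}

\begin{prop}\label{admissible}
There is an admissible $\beta\in E^\times$.
\end{prop}

\begin{proof}
Let $v$ be a finite place where $D$ is ramified. Each connected component of $C_v$ is geometrically connected over its field of constants, which is a finite extension of $k_v$, and $H$ has positive degree on it. Take $m\geq1$ so large that Lemma \ref{finite} applies to all these components, for all such $v$. Put $\mathcal V=H^0(C,\omega(2mH))$, so that $\mathcal V\otimes_kk_v=H^0(C_v,\omega(2mH))$. We obtain nonempty open sets $\mathcal U_v\subset\mathcal V\otimes_kk_v$ of sections whose zeros have even degree over $k_v$.

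For $v\in\Sigma$, let $\mathcal U_v$ be the set of $\eta\in\mathcal V\otimes_kk_v$ such that $\eta/\eta_0>0$ on $C_v(\R)$. By Lemma \ref{real} and the compactness of $C_v(\R)$, it is an open neighbourhood of $\eta_0$. The zeros of its elements are not real, so they have degree two over $k_v$.

By weak approximation, some $\eta\in\mathcal V$ lies in all the sets $\mathcal U_v$. Put $\beta=\eta/dt=(1+t^2)^{m-1}\eta/\eta_0$. Then (A2) holds. The ideal $\fa=\beta\fd$ is the divisor of $\eta$ on $\mathrm{Spec}(B)$, so it is integral. Let $\fp$ divide $\fa$, and let $v$ be a ramified place of $D$. The completions of $B/\fp$ above $v$ are the residue fields of the points of $C_v$ above $\fp$. These points are zeros of $\eta$, so their degrees over $k_v$ are even. Hence $B/\fp$ splits $D$, and (A1) holds.
\end{proof}

\section{Pencils and biquadratic forms}\label{secpencil}

This section is independent of the previous two. We construct a biquadratic form $\Psi$ and a cone $\Lambda$, and we show how $\Psi$ can be recovered from any pencil defining $\Lambda$.

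The polynomial $X^4-X+1$ has no real root. Let $\alpha_1,\alpha_2,\alpha_3=\bar\alpha_1,\alpha_4=\bar\alpha_2$ be its roots. It is irreducible modulo $2$. Its resolvent cubic $X^3-4X-1$, whose roots are $\alpha_1\alpha_2+\alpha_3\alpha_4$ and the two similar expressions, is irreducible over $\Q$. So its Galois group has order divisible by $12$, and is $2$-transitive on the roots.

For $y=(y_0,y_1,y_2)$, put $\ell_i(y)=y_0+\alpha_iy_1+\alpha_i^2y_2$. Any three of these four linear forms are independent. For each subset $I$ of $\{1,2,3,4\}$ with two elements, put $c_I=1+\prod_{i\in I}\alpha_i+\prod_{j\notin I}\alpha_j$, and define
$$\Psi(y,w)=\sum_{|I|=2}c_I\prod_{i\in I}\ell_i(y)\prod_{j\notin I}\ell_j(w)\qquad(y,w\in\R^3).$$

\begin{lem}\label{psi}
The form $\Psi$ has rational coefficients, and it is a sum of eight squares of real bilinear forms. Moreover, $\Psi(y,y)=6\,\ell_1(y)\ell_2(y)\ell_3(y)\ell_4(y)$.
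\end{lem}

\begin{proof}
The definition is symmetric in the $\alpha_i$, so the coefficients are rational. The three roots of the resolvent add up to zero, so $\sum_Ic_I=6$, which gives the last assertion.

The resolvent has one root in each of the intervals $(-2,-1)$, $(-1,0)$ and $(2,3)$. The positive one is $\alpha_1\alpha_3+\alpha_2\alpha_4=|\alpha_1|^2+|\alpha_2|^2$. Hence $c_{13}>3$, while $c_{12}$ and $c_{14}$ are real and of absolute value less than $1$. Let $\epsilon$ and $\epsilon'$ be their signs. Writing $p_i=\ell_i(y)$ and $q_i=\ell_i(w)$, we have
\begin{align*}
\Psi(y,w)={}&c_{13}\bigl(|p_1q_2|^2+|p_2q_1|^2\bigr)+2c_{12}\mathrm{Re}(p_1p_2\bar q_1\bar q_2)+2c_{14}\mathrm{Re}(p_1\bar p_2\bar q_1q_2)\\
={}&(c_{13}-|c_{12}|-|c_{14}|)\bigl(|p_1q_2|^2+|p_2q_1|^2\bigr)\\
&+|c_{12}|\,|p_1\bar q_2+\epsilon\bar p_2q_1|^2+|c_{14}|\,|p_1q_2+\epsilon'p_2q_1|^2.
\end{align*}
Taking real and imaginary parts gives eight squares.
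\end{proof}

\begin{lem}\label{nobil}
There is no matrix $\Theta(y,w)$ of bilinear forms with rational coefficients which has the same real zeros as $\Psi$.
\end{lem}

\begin{proof}
Suppose that $\Theta$ exists, and let $q(y)$ be an entry of $\Theta(y,y)$. For $i\neq j$, let $y_{ij}\in\PP^2(\mathbb C)$ be the point $\ell_i=\ell_j=0$. The point $y_{13}$ is real and is a zero of $\Psi(y,y)$, so it is a zero of $q$. Since $q$ is rational and the Galois group is $2$-transitive, $q$ vanishes at all six points $y_{ij}$. Each of the four lines $\ell_i=0$ contains three of them, so each $\ell_i$ divides the quadratic form $q$. Hence $q=0$. Thus $\Theta(y,y)$ vanishes identically, whereas $\Psi(y,y)$ does not.
\end{proof}

By Lemma \ref{psi}, we may write $\Psi(y,w)=\sum_{j=1}^8(\lambda_j(y)^\top w)^2$, where the $\lambda_j:\R^3\to\R^3$ are linear. For $x=(a,\xi,s)\in\R\times\R^3\times\R=\R^5$ and $y\in\R^3$, consider the $4\times4$ matrices
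$$J(x)=\begin{pmatrix}a&\xi^\top\\ \xi&sI_3\end{pmatrix},\qquad N_j(y)=\begin{pmatrix}0&\lambda_j(y)^\top\\-\lambda_j(y)&0\end{pmatrix}.$$
For $u=(u_0,u')$ and $v=(v_0,v')$ in $\R\times\R^3$, we have
\begin{equation}\label{wedge}
\sum_{j=1}^8\bigl(v^\top N_j(y)u\bigr)^2=\Psi(y,v_0u'-u_0v').
\end{equation}
Define a real pencil of size $36$ in the $13$ variables $(x,z,y)\in\R^5\times\R^5\times\R^3$ by
$$P(x,z,y)=\begin{pmatrix}J(z)&N_1(y)&\cdots&N_8(y)\\N_1(y)^\top&J(x)&&\\ \vdots&&\ddots&\\N_8(y)^\top&&&J(x)\end{pmatrix},$$
and let $\Lambda=\cS(P)$. Put $o=(1,0,1)\in\R^5$ and $e=(o,o,0)$. Then $P(e)=I_{36}$, so $e$ is an interior point of $\Lambda$.

\begin{lem}\label{ratdet}
The polynomial $\det P$ has rational coefficients.
\end{lem}

\begin{proof}
For a symmetric $4\times4$ matrix $Z$, put $\Phi_y(Z)=\sum_jN_j(y)ZN_j(y)^\top$. By \eqref{wedge}, if $u\in\Q^4$, the symmetric matrix $\Phi_y(uu^\top)$ has entries in $\Q[y]$. These matrices $uu^\top$ span the rational symmetric matrices. So the entries of $\Phi_y(Z)$ are polynomials in $y$ and $Z$ with rational coefficients. The lemma now follows from the Schur complement formula
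$$\det P(x,z,y)=\det(J(x))^8\det\bigl(J(z)-\Phi_y(J(x)^{-1})\bigr).\qedhere$$
\end{proof}

We say that a pencil is {\it split} if it has the shape
$$L(x,z,y)=\begin{pmatrix}S(z)&R(y)\\R(y)^\top&T(x)\end{pmatrix},\qquad S(o)\succ0,\quad T(o)\succ0.$$
For instance, $P$ is split.

\begin{lem}\label{split}
If $\Lambda$ is defined by a pencil over $\Q$, it is defined by a split pencil over $\Q$.
\end{lem}

\begin{proof}
We start with a general observation. Suppose that a pencil $L$ is positive semidefinite near a point $a_0$, and let $u\in\ker L(a_0)$. The linear function $a\mapsto u^\top L(a)u$ has a local minimum at $a_0$, so it is zero. Then $L(a)u=0$ for $a$ near $a_0$, hence for all $a$.

Let $L$ be a pencil over $\Q$ defining $\Lambda$. By the observation, we may restrict $L$ to a rational complement of $\ker L(e)$, and assume that $L(e)\succ0$. Since $(x,0,0)\in\Lambda$ for $x$ near $o$, the observation also shows that every $L(x,0,0)$ vanishes on $\ker L(o,0,0)$. With respect to this kernel and a rational complement, we may write
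$$L(x,z,y)=\begin{pmatrix}S(z)+R_0(y)&R(y)+S_1(z)\\ (R(y)+S_1(z))^\top&T(x)+R_2(y)+S_2(z)\end{pmatrix}.$$
Here $T(o)\succ0$ by the choice of the decomposition, and $S(o)\succ0$ because $L(e)\succ0$.

For real $\delta\neq0$, the matrices $P(x,\delta^2z,\delta y)$ and $P(x,z,y)$ are congruent. So $L(x,\delta^2z,\delta y)$ defines $\Lambda$, and so does the congruent pencil
$$L_\delta(x,z,y)=\begin{pmatrix}S(z)+\delta^{-1}R_0(y)&R(y)+\delta S_1(z)\\ (R(y)+\delta S_1(z))^\top&T(x)+\delta R_2(y)+\delta^2S_2(z)\end{pmatrix}.$$
For small $y$ we have $(o,o,y)\in\Lambda$, so $S(o)+\delta^{-1}R_0(y)\succeq0$ for all $\delta\neq0$. This forces $R_0=0$. Therefore, as $\delta\to0$, the pencil $L_\delta$ tends to a split pencil $L_0$ over $\Q$.

Each $L_\delta$ is positive semidefinite on $\Lambda$ and singular on its boundary, so the same holds for $L_0$. Suppose that $L_0(a)\succeq0$ for some $a\notin\Lambda$. The open segment between $e$ and $a$ meets the boundary of $\Lambda$. But $L_0$ is positive definite on this segment, since $L_0(e)\succ0$. This contradiction shows that $\cS(L_0)=\Lambda$.
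\end{proof}

For $\xi\in\R^3$, put $x_\xi=(|\xi|^2,\xi,1)\in\R^5$. The matrix $J(x_\xi)$ is positive semidefinite, and its kernel is spanned by $u_\xi=(1,-\xi)$.

\begin{prop}\label{recover}
Let $L$ be a split pencil defining $\Lambda$, with blocks $S,R,T$, and let $y,\xi,\zeta\in\R^3$. The maximum of $(v^\top R(y)u)^2$ over all
$$u\in\ker T(x_\xi),\quad v\in\ker S(x_\zeta),\quad u^\top T(o)u\leq1,\quad v^\top S(o)v\leq1,$$
is equal to
$$\frac{\Psi(y,\zeta-\xi)}{(1+|\xi|^2)(1+|\zeta|^2)}.$$
\end{prop}

\begin{proof}
Let $\nu$ be this maximum. We claim that $\nu$ does not depend on $L$. Since $(x_\xi,x_\zeta,0)\in\Lambda$, the matrices $T(x_\xi)$ and $S(x_\zeta)$ are positive semidefinite. So for $r\geq0$, the matrices $T_r=T(o+rx_\xi)$ and $S_r=S(o+rx_\zeta)$ are positive definite. Let $\nu_r$ be the maximum of $(v^\top R(y)u)^2$ on the compact set defined by $u^\top T_ru\leq1$ and $v^\top S_rv\leq1$. It is the square of the operator norm of $S_r^{-1/2}R(y)T_r^{-1/2}$. Hence, for $\mu\in\R$,
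$$(o+rx_\xi,\ o+rx_\zeta,\ \mu y)\in\Lambda\iff\mu^2\nu_r\leq1.$$
Thus $\nu_r$ is determined by $\Lambda$. As $r\to\infty$, our compact sets decrease, and their intersection is the set in the statement. So $\nu_r\to\nu$, which proves the claim.

We may therefore compute $\nu$ with $L=P$. Then $v$ is a multiple of $u_\zeta$, and each of the eight components of $u$ is a multiple of $u_\xi$. By the Cauchy--Schwarz inequality,
$$\nu=\frac1{|u_\xi|^2|u_\zeta|^2}\sum_{j=1}^8\bigl(u_\zeta^\top N_j(y)u_\xi\bigr)^2,$$
and \eqref{wedge} gives the announced value.
\end{proof}

\section{Proofs of the main theorems and an example}

We can now prove the results announced in the introduction. Each is recalled before its proof.

\begin{thm}\label{main1}
Let $k$ be a number field, let $D$ be a quaternion algebra over $k$ which is ramified at some real place, and let $f\in k[t][X]$ be monic of degree $n\geq 1$. There is a Hermitian matrix $A\in\M_n(D[t])$ with $\chi_A=f^4$ if and only if $f$ is real rooted at every real place where $D$ is ramified.
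\end{thm}

\begin{proof}
Suppose that $A$ exists, and let $v$ be a ramified real place. For $\tau\in k_v$, the endomorphism $A(\tau)$ of $D_{k_v}^n$ is self-adjoint for a positive definite form. Its eigenvalues, which are the roots of $f(\tau,X)$, are therefore real.

Conversely, assume that $f$ is real rooted at these places. By Gauss's lemma, its monic irreducible factors over $k(t)$ lie in $k[t][X]$, and they are real rooted at the same places. Proposition \ref{admissible} and Lemma \ref{transfer} give a Hermitian matrix for each factor. We take for $A$ their block diagonal sum, with multiplicities.
\end{proof}

\begin{coro}\label{coromain}
Let $k$ be a number field with at least one real place. A monic polynomial $f\in k[t][X]$ of degree $n\geq 1$ is real rooted at all real places if and only if $f^4$ is the characteristic polynomial of a symmetric matrix of $\M_{4n}(k[t])$.

For $k=\Q$, this is false with any smaller positive exponent in place of $4$.
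\end{coro}

\begin{proof}
The characteristic polynomial of a symmetric matrix is real rooted at all real places. For the converse, apply Theorem \ref{main1} to $D=(-1,-1)_k$, which is ramified at every real place. The basis $(1,i,j,ij)$ of $D$ is orthonormal, and it yields an orthonormal $k[t]$-basis of $D[t]^n$. In this basis a Hermitian matrix acts by a symmetric one. The last assertion is Proposition \ref{sharp}, since $X^2-t^2-7$ is real rooted.
\end{proof}

\begin{thm}\label{main2}
Let $k\subset\R$ be a number field, and let $h\in k[x_0,x_1,x_2]$ be a form of degree $n\geq 1$ which is hyperbolic with respect to $e\in k^3$. There is a pencil $L$ of size $4n$ over $k$ such that $L(e)\succ 0$ and $\det L$ is a constant multiple of $h^4$. In particular, $\Lambda(h,e)=\cS(L)$.

If $k=\Q$, one may take $L(e)=I_{4n}$.
\end{thm}

\begin{proof}
After a $k$-linear change of variables and a scaling, we have $e=(1,0,0)$ and $h(e)=1$. Then $f=h(X,t,1)$ is monic of degree $n$ in $X$, and it is real rooted at the place $v$ given by $k\subset\R$. Let $D$ be a quaternion algebra ramified exactly at $v$ and at one finite place. For $k=\Q$, take $D=(-1,-1)_\Q$. Let $A$ be given by Theorem \ref{main1}. Fix a $k$-basis of $D^n$, orthonormal if $k=\Q$, and regard $A$ as a matrix of $\M_{4n}(k[t])$. If $G$ is the Gram matrix of the standard form, then $G\succ0$ and $GA$ is symmetric.

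Since $f$ has total degree $n$, the roots of $f(\tau,X)$ are $O(|\tau|)$ as $\tau\to\infty$ in $\R$. The operator norm of $A(\tau)$ with respect to $G$ is its spectral radius, so it is $O(|\tau|)$ as well. Hence $A=tA_1+A_2$ with $A_1,A_2\in\M_{4n}(k)$. Homogenizing the identity $\chi_A=f^4$, we get
$$\det(x_0I-x_1A_1-x_2A_2)=h^4.$$
The pencil $L=G(x_0I-x_1A_1-x_2A_2)$ has the required properties.
\end{proof}

\begin{thm}\label{main3}
There is a real pencil $P$ of size $36$ in $13$ variables and a point $e\in\Q^{13}$ with $P(e)=I_{36}$ such that:
\begin{enumerate}
\item the hyperbolic form $h=\det P$ has rational coefficients;
\item the cone $\Lambda(h,e)=\cS(P)$ is not defined by any pencil over $\Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $P$ and $e$ as in Section \ref{secpencil}. The first assertion is Lemma \ref{ratdet}. Suppose that the second one fails. By Lemma \ref{split}, the cone is defined by a split pencil over $\Q$, with blocks $S,R,T$.

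The entries of $S(x_\zeta)$ lie in $\Q[\zeta]$. Its rank is maximal on a nonempty Zariski open subset of $\R^3$, in which we fix a rational point $\xi$. By Cramer's rule, there is a matrix $V(\zeta)$ with entries in $\Q(\zeta)$, regular at $\xi$, whose columns form a basis of $\ker S(x_\zeta)$ for all real $\zeta$ near $\xi$. Let $U$ be a rational matrix whose columns form a basis of $\ker T(x_\xi)$. Both kernels are nonzero, by Proposition \ref{recover}. Put
$$\Omega(y,\zeta)=V(\zeta)^\top R(y)U.$$

The Gram matrices $U^\top T(o)U$ and $V(\zeta)^\top S(o)V(\zeta)$ are positive definite, and the second is continuous in $\zeta$. So Proposition \ref{recover} gives a constant $\kappa\geq1$ such that, for all $y\in\R^3$ and all $\zeta$ near $\xi$,
$$\kappa^{-1}\Psi(y,\zeta-\xi)\leq\|\Omega(y,\zeta)\|^2\leq\kappa\,\Psi(y,\zeta-\xi),$$
where $\|\cdot\|$ is the operator norm. In particular $\Omega(y,\xi)=0$. Consider the derivative
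$$\Theta(y,w)=\lim_{\delta\to0}\delta^{-1}\Omega(y,\xi+\delta w).$$
Its entries are bilinear in $(y,w)$, and their coefficients are rational because $\xi$ is rational. Take $\zeta=\xi+\delta w$ in the inequalities above, divide by $\delta^2$, and let $\delta\to0$. We obtain
$$\kappa^{-1}\Psi(y,w)\leq\|\Theta(y,w)\|^2\leq\kappa\,\Psi(y,w)\qquad\text{for all }y,w\in\R^3.$$
So $\Theta$ and $\Psi$ have the same real zeros, which contradicts Lemma \ref{nobil}.
\end{proof}

\begin{rem}
Adding dummy variables gives examples as in Theorem \ref{main3} in any number $N\geq13$ of variables, while Theorem \ref{main2} excludes them for $N\leq3$. We do not decide the range $4\leq N\leq12$. Also, the optimality of the exponent $4$ concerns characteristic polynomials, and pencils with $L(e)=I$ whose determinant is proportional to a power of $h$. We do not claim that $4n$ is the least size of a rational pencil defining $\Lambda(h,e)$.
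\end{rem}

\begin{ex}
Let $k=\Q$, $D=(-1,-1)_\Q$ and $f=X^2-t^2-7$. Here $B=\Q[t][\theta]$ and $\fd=(\theta)$. The choice $\beta=1$ is not admissible: the prime $2$ splits in $B/\fd=\Q(\sqrt{-7})$, so this field does not split $D$. Take instead
$$\beta=\frac{\theta+t}{2\theta}.$$
It is positive at real points, where $|t|<|\theta|$. Since $(\theta+t)(\theta-t)=7$, we have $\fa=B$. So $\beta$ is admissible, and $M=D_B$. The transfer satisfies
$$b(1,1)=1,\qquad b(1,\theta-t)=0,\qquad b(\theta-t,\theta-t)=7.$$
The quaternion $q=2+i+j+ij$ has reduced norm $7$. Thus $e_1=1$ and $e_2=(\theta-t)q^{-1}$ form a basis as in Lemma \ref{standard}. We find $\theta e_1=e_1t+e_2q$ and $\theta e_2=e_1\bar q-e_2t$, that is,
$$A=\begin{pmatrix}t&\bar q\\q&-t\end{pmatrix}.$$
Replacing $q$ by its matrix of left multiplication, we obtain the symmetric matrix
$$\begin{pmatrix}tI_4&Q^\top\\Q&-tI_4\end{pmatrix},\qquad Q=\begin{pmatrix}2&-1&-1&-1\\1&2&-1&1\\1&1&2&-1\\1&-1&1&2\end{pmatrix},$$
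whose characteristic polynomial is $f^4$. By Proposition \ref{sharp}, no smaller symmetric matrix over $\Q[t]$ has minimal polynomial $f$.
\end{ex}

\end{document}
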